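\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Optimal secure rate of a bias-controlled quantum random number generator based on vacuum fluctuation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the secure rate of a quantum random number generator based on vacuum fluctuation when the eavesdropper holds a purification of all excess noise. The rate is an explicit integral over the noise spectra of the detector. We prove that Toeplitz hashing attains it, apart from a stated cost for each saturated sample, and that no post-processing exceeds it by more than a quantization term. The security proof is composable and holds at finite block length. It allows arbitrary bias drift and feedback, correlated samples, a nonlinear converter and non-Gaussian states. At high resolution the rate lies more than 0.27 bits per sample above the existing min-entropy bound against quantum side information, and the gain grows with the correlation between samples. For the published parameters of a phase-compensated generator, it raises the estimate of 10.08 bits per sample against classical side information to 10.78 bits against quantum side information. The optimum for that device is 10.794 bits.
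\end{abstract}

\maketitle

\section{INTRODUCTION}

\noindent Cryptography consumes random numbers in large quantities, and a key is only as secret as the generator that produced it. Quantum random number generators (QRNGs) draw their output from quantum measurements, for example of photon path, photon arrival time, laser phase noise or vacuum fluctuation \cite{Herrero}. Homodyne detection of the vacuum \cite{Gabriel} is especially attractive, because it is fast and needs only standard components.

A practical homodyne detector has unequal arms, excess noise and a finite bandwidth, and its analog-to-digital converter (ADC) can saturate. The generator of Zheng, Zhang, Yu and Guo \cite{Zheng} cancels the imbalance with a phase modulator driven by earlier samples. Its randomness was estimated, following Ref.~\cite{Haw}, as 10.08 bits per 12-bit sample. That estimate assumes classical side information and independent samples, and does not include the feedback.

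The analysis introduced by Gehring \emph{et al.} \cite{Gehring} and extended by Bruynsteen \emph{et al.} \cite{Bruynsteen} lets the eavesdropper, Eve, purify the excess noise. It is the basis of a reported rate of 100 Gbps and is the work closest to ours. However, it is restricted to Gaussian states, replaces the correlated process by an effective independent one, and bounds only the min-entropy. Xu \emph{et al.} \cite{Xu} obtained a larger rate, the Shannon entropy of a sample minus the entropy of a Gaussian state, but only asymptotically and for independent, identical rounds. Other protocols drop assumptions on the state by relying on a trusted loss \cite{Nikolic} or on additional measurements \cite{Marangon,Avesani,Drahi}. It has therefore remained unclear how much secure randomness an ordinary homodyne generator with memory and feedback contains.

We show that the answer, in bits per sample, is
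\begin{equation}\label{R}
R=\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\left[\frac12\log\frac{2\pi e\,S_M(\omega)}{\Delta^2}-g\!\left(\frac{S_E(\omega)}{2S_Q(\omega)}\right)\right].
\end{equation}
Here $S_Q$, $S_E$ and $S_M=S_Q+S_E$ are the spectra of the shot noise, the excess noise and the total signal at the ADC input. The ADC step is $\Delta$, $g(n)=(n+1)\log(n+1)-n\log n$, and $\log$ is to base 2. For flat spectra and fine bins, Eq.~(\ref{R}) reduces to the expression of Ref.~\cite{Xu}.

Our main tool is a hashing bound, valid for every state, in which the secrecy error is controlled by an exponential moment of one quadratic observable (Result 1). It yields the rate $R$, up to the cost of saturation, for non-Gaussian as well as Gaussian states (Result 2). A converse matches it up to $O(\Delta^2\log(1/\Delta))$ (Result 3). The work is theoretical, and all numbers below are evaluations of closed formulas.

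\section{SCHEME \& MODEL}

\noindent We use the linear, strong-oscillator model of homodyne detection, with $[q,p]=2i$ and vacuum variance 1. The spectra $S_Q$ and $S_E$ are continuous, even and strictly positive, and a variance equals $\int S\,d\omega/2\pi$. We write $S_-=\min S_Q$. As in Refs.~\cite{Gehring,Bruynsteen}, the conditional variance of the shot noise is
\begin{equation}
\sigma_c^2=\exp\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\ln S_Q(\omega).
\end{equation}
Spectral factorization \cite{Szego} gives a real causal filter $l_0=\sigma_c,l_1,l_2,\dots$ with power response $S_Q$ and a causal inverse. Its $N\times N$ lower triangular Toeplitz matrix $L$ has $\det L=\sigma_c^N$ and $\|L^{-1}\|^2\le1/S_-$.

Orthonormalizing the sampled optical modes in time order, we write the voltages and codes of a block of $N$ samples as
\begin{equation}\label{model}
\begin{split}
y_t&=(Lq)_t+d_t(\lambda,x_1,\dots,x_{t-1}),\\
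x_t&=\mathrm{ADC}(y_t),
\end{split}
\end{equation}
where $q=(q_1,\dots,q_N)$ are quadratures of $N$ orthogonal modes. The offset $d_t$ is an arbitrary function that represents the bias and its compensation. The classical variable $\lambda$ is known to Eve, and may contain the drift and all analog samples of earlier blocks.

All excess noise is attributed to the state of the modes. This state is prepared before the block and may depend on $\lambda$, and Eve holds its purification. Its average over $\lambda$ is denoted by $\rho$.

Let $\Delta_j$ be the width of the bin of code $j$, with $\Delta_j=\infty$ for the two saturated codes. The security proof uses only the following property of Eq.~(\ref{model}).

\smallskip
\noindent\textbf{(C)} The code $x_t$ is a function of $\lambda,q_1,\dots,q_t$. For fixed $\lambda,q_1,\dots,q_{t-1}$, the values of $q_t$ that give code $j$ form a set of length at most $\Delta_j/\sigma_c$.
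\smallskip

The generator fixes two numbers $v$ and $w$, and accepts the record $x=(x_1,\dots,x_N)$ if
\begin{equation}\label{accept}
\prod_{t=1}^N\min\{\Delta_{x_t}/\sigma_c,\;w\}\le v .
\end{equation}
A saturated sample is thus counted as a bin of width $w\sigma_c$. An accepted record is hashed to $\ell$ bits $Z=f(x)$ by an independent, uniformly random Toeplitz matrix $f$. Two different records collide with probability exactly $2^{-\ell}$.

After the block, Eve learns $f$, whether the block was accepted, and a message $m(\lambda,x)$ with at most $J$ possible values. The message can include all decisions of the feedback loop. If $E$ denotes everything she holds, the composable secrecy error \cite{Renner} is
\begin{equation}
\varepsilon=\tfrac12\big\|\rho_{ZE}-2^{-\ell}\,\mathbb{I}_Z\otimes\rho_E\big\|_1 ,
\end{equation}
evaluated on the unnormalized accepted branch.

To turn the security bound into a rate we also need a calibration. Let $V_N$ be the Toeplitz matrix with symbol $V(\omega)=S_M/S_Q$. Its eigenvalues $V_1,\dots,V_N$ lie between $V_-=\min V>1$ and $V_+=\max V$. We denote by $\rho_G$ the centered Gaussian state with $\langle qq^T\rangle=\langle pp^T\rangle=V_N$ and no $q$--$p$ correlations. In the eigenbasis of $V_N$ it is a product of thermal states with variances $V_j$. The equality of the two covariances is the phase symmetry assumed in Ref.~\cite{Gehring}. The device measures only $q$, so a bound on the noise in $p$ remains an assumption here too.

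\section{SECURITY ANALYSIS}

\noindent Fix $0<\theta\le1/2$, a real orthogonal matrix $O$, and numbers $\beta_j,\mu_j>0$. Put $Q=Oq$, $P=Op$ and
\begin{equation}\label{par}
\begin{split}
a_j&=\mu_j\left[\tanh\frac{\theta\beta_j}{2}-\theta\tanh\frac{\beta_j}{2}\right],\\
b_j&=\frac{\sinh\theta\beta_j}{\mu_j},\qquad w_j^2=\frac{4\pi\sinh\beta_j}{\mu_j}.
\end{split}
\end{equation}
Strict concavity of $\tanh$ gives $a_j>0$. Define $s_j,\nu_j>0$ by $\cosh s_j=1+a_jb_j$ and $\nu_j=(\sinh s_j)/b_j$, and let
\begin{equation}
K=\sum_{j=1}^N\frac{s_j}{4}\left(\nu_jQ_j^2+P_j^2/\nu_j\right).
\end{equation}

\noindent\textbf{Result 1.} \emph{Assume (C) and $w\ge\max_jw_j$, and put $B=2^{\ell-2}Jv/\prod_jw_j$. For every state $\rho$ and every real $\kappa$,}
\begin{align}
\varepsilon&\le B^\theta\,\Tr\rho\,e^{K},\label{main}\\
\varepsilon&\le B^\theta e^{\kappa}+2\sqrt{\Pr\nolimits_\rho[K>\kappa]}.\label{tail}
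\end{align}

The proof combines the second-moment argument of the leftover hash lemma \cite{Renner} with complex interpolation, which Dupuis \cite{Dupuis} used for privacy amplification in finite dimension. Interpolating a product of noncommuting powers follows Ref.~\cite{Sutter}, and certifying randomness by one expectation value is in the spirit of Ref.~\cite{Knill}. What is specific here is the use of a Gaussian state divided by its own quadrature density. This ratio has the same norm bound on every ADC cell, wherever the feedback places the cell.

The error $\varepsilon$ is an average over $\lambda$, and both right-hand sides are concave in $\rho$. We may therefore fix $\lambda$.

\emph{Reference state.} Mehler's formula for one mode reads
\begin{equation}\label{mehler}
e^{-\gamma(\mu Q^2+P^2/\mu)/4}=e^{-aQ^2/4}\,e^{-bP^2/4}\,e^{-aQ^2/4},
\end{equation}
with $a=\mu\tanh(\gamma/2)$ and $b=(\sinh\gamma)/\mu$. The middle factor has kernel $(4\pi b)^{-1/2}e^{-(Q-Q')^2/4b}$. Consider the Gaussian state
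\begin{equation}
\tau=\bigotimes_j2\sinh(\beta_j/2)\,e^{-\beta_j(\mu_jQ_j^2+P_j^2/\mu_j)/4}.
\end{equation}
By Eq.~(\ref{mehler}), its quadrature density is
\begin{equation}
\varphi=\prod_j\frac{2\sinh(\beta_j/2)}{w_j}\,e^{-\mu_j\tanh(\beta_j/2)Q_j^2/2},
\end{equation}
which we regard as a multiplication operator. Applying Eq.~(\ref{mehler}) to $\tau^\theta$, and then in reverse to $e^{-K}$, gives the identity of kernels
\begin{equation}\label{T}
\begin{split}
T&:=\varphi^{-\theta/2}\tau^\theta\varphi^{-\theta/2}\\
&=\bigotimes_jw_j^\theta\,e^{-a_jQ_j^2/4}e^{-b_jP_j^2/4}e^{-a_jQ_j^2/4}\\
&=e^{-K}\prod_jw_j^\theta .
\end{split}
\end{equation}
With exponent 1 in place of $\theta$ the outer factors cancel. Hence $C=\varphi^{-1/2}\tau\varphi^{-1/2}$ has the translation-invariant kernel
\begin{equation}
C(q,q')=\prod_je^{-\pi(Q_j-Q_j')^2/w_j^2}\le\prod_te^{-\pi(q_t-q_t')^2/w^2}.
\end{equation}

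\emph{Norm on a cell.} Let $\Pi_x$ project onto the set of $q$ that produce the record $x$. We integrate the last bound over $q'$ in this set, in the order $q_N',\dots,q_1'$. By (C), step $t$ contributes at most $\min\{\Delta_{x_t}/\sigma_c,w\}$, whatever the earlier variables are. The norm of a symmetric nonnegative kernel is at most the supremum of its row integrals (Schur's test). For every accepted $x$, Eq.~(\ref{accept}) then gives
\begin{equation}\label{cell}
\Pi_xC\,\Pi_x\le v\,\Pi_x .
\end{equation}

\emph{Hashing.} Represent the purification by a Hilbert--Schmidt operator $\Psi$ with $\Psi\Psi^\dagger=\rho$. Eve's unnormalized state for record $x$ is the transpose of $\Psi^\dagger\Pi_x\Psi$. For each of the $2^\ell J$ pairs $i=(k,m)$, define
\begin{equation}
M_i=\sum_{x\ \mathrm{accepted},\ m(x)=m}\big(\delta_{f(x),k}-2^{-\ell}\big)\Pi_x .
\end{equation}
Then $\varepsilon=\frac12\mathbb{E}_f\sum_i\|\Psi^\dagger M_i\Psi\|_1$. The collision probability of $f$ removes all terms with $x\ne x'$ from the following average, so Eq.~(\ref{cell}) gives
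\begin{equation}\label{second}
\mathbb{E}_f\sum_iM_iCM_i=(1-2^{-\ell})\sum_{x\ \mathrm{accepted}}\Pi_xC\,\Pi_x\le v\,\mathbb{I}.
\end{equation}

Fix a closed ball $\Omega\subset\mathbb{R}^N$. For $\alpha_1,\alpha_2\ge0$, let $I(\alpha_1,\alpha_2)$ be the supremum of
\begin{equation}\label{I}
\mathbb{E}_f\sum_i\big\|W_1^\dagger\tau^{\alpha_1/2}\,u\,\varphi^{-(\alpha_1+\alpha_2)/2}M_i\,\tau^{\alpha_2/2}W_2\big\|_1
\end{equation}
over operators with $\|W_1\|_2,\|W_2\|_2\le1$ and functions $u(q)$ supported in $\Omega$ with $|u|\le1$. The operators $u$, $\varphi$ and $M_i$ commute, and every power of $\varphi$ is bounded on $\Omega$.

For mutually orthogonal projectors $\Pi$, the inequalities of H\"older and Cauchy--Schwarz give
\[
\sum_\Pi\|W_1^\dagger u\Pi W_2\|_1\le\sum_\Pi\|\Pi W_1\|_2\|\Pi W_2\|_2\le1 .
\]
Applying this to the two terms of $M_i$ shows that
\begin{equation}\label{I00}
I(0,0)\le2 .
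\end{equation}
At $(\alpha_1,\alpha_2)=(0,1)$, H\"older's inequality bounds the $i$th norm in Eq.~(\ref{I}) by $(\Tr W_1^\dagger uM_iCM_i\bar uW_1)^{1/2}$. Cauchy--Schwarz over $f$ and $i$, together with Eq.~(\ref{second}), bounds $I(0,1)$. Taking adjoints gives the same value for $I(1,0)$:
\begin{equation}\label{I01}
I(0,1)=I(1,0)\le(2^\ell Jv)^{1/2}.
\end{equation}

\emph{Interpolation.} The function $I$ is log-convex. To see this, take a segment $\alpha(\zeta)=(1-\zeta)\alpha^{(0)}+\zeta\alpha^{(1)}$ between two pairs of exponents, and fix $W_1,W_2,u$ and $0<\vartheta<1$. Let $G_{f,i}(\zeta)$ be the operator inside the norm in Eq.~(\ref{I}), with the exponents $\alpha(\zeta)$ continued to the strip $0\le\mathrm{Re}\,\zeta\le1$. Choose contractions $U_{f,i}$ with $\Tr U_{f,i}G_{f,i}(\vartheta)=\|G_{f,i}(\vartheta)\|_1$, and put
\[
F(\zeta)=\mathbb{E}_f\sum_i\Tr U_{f,i}G_{f,i}(\zeta).
\]
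The exponents of $\tau$ have nonnegative real part, so $F$ is bounded and continuous on the strip and analytic inside it.

On the two boundary lines, imaginary powers of $\tau$ are unitaries that can be absorbed into $W_1$ and $W_2$. Imaginary powers of $\varphi$ are phases that can be absorbed into $u$. Thus $|F|$ is at most $I(\alpha^{(0)})$ on one line and $I(\alpha^{(1)})$ on the other. Hadamard's three-line theorem gives $F(\vartheta)\le I(\alpha^{(0)})^{1-\vartheta}I(\alpha^{(1)})^{\vartheta}$, which proves the claim.

Equation~(\ref{I01}) now gives $I(\frac12,\frac12)\le(2^\ell Jv)^{1/2}$. Interpolating between this point and Eq.~(\ref{I00}) gives
\begin{equation}\label{Itt}
I(\theta,\theta)\le2^{1-2\theta}(2^\ell Jv)^\theta .
\end{equation}

\emph{End of the proof.} Suppose that $\Tr\rho e^K$ is finite, since otherwise Eq.~(\ref{main}) is trivial. By Eq.~(\ref{T}), $\Psi=T^{1/2}W'$ with $\|W'\|_2^2=\Tr\rho e^K/\prod_jw_j^\theta$. The bounded operator $A=1_\Omega\varphi^{-\theta/2}\tau^{\theta/2}$ satisfies $AA^\dagger=1_\Omega T1_\Omega$. By polar decomposition, $1_\Omega T^{1/2}=AU$ for a contraction $U$. Hence $1_\Omega\Psi=AW$ with $\|W\|_2\le\|W'\|_2$, and
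\[
\mathbb{E}_f\sum_i\|\Psi^\dagger1_\Omega M_i\Psi\|_1\le I(\theta,\theta)\,\|W'\|_2^2 .
\]
We insert Eq.~(\ref{Itt}) and let $\Omega$ grow to $\mathbb{R}^N$. This proves Eq.~(\ref{main}), also for unnormalized states.

For Eq.~(\ref{tail}), apply Eq.~(\ref{main}) to $\Psi'=1_{K\le\kappa}\Psi$ and write
\[
\Psi^\dagger M_i\Psi-\Psi'^\dagger M_i\Psi'=(\Psi-\Psi')^\dagger M_i\Psi+\Psi'^\dagger M_i(\Psi-\Psi').
\]
By Eq.~(\ref{I00}), the two errors differ by at most $2\|\Psi-\Psi'\|_2=2\sqrt{\Pr[K>\kappa]}$. This completes the proof of Result 1.

The offsets $d_t$ appear nowhere in the bound. The quality of the feedback affects how often blocks are accepted, but not their secrecy. The subtraction of block means used in Ref.~\cite{Zheng} is also unnecessary.

\section{GENERATION RATE \& RESULT}

\noindent We first evaluate Eq.~(\ref{main}) for $\rho_G$, with $O$ diagonalizing $V_N$. A centered Gaussian mode with uncorrelated quadratures of variances $V_q,V_p$ has the photon-number generating function
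\begin{equation}
\big\langle e^{s(Q^2+P^2)/4}\big\rangle=\prod_{V\in(V_q,V_p)}\left(\cosh\frac s2-V\sinh\frac s2\right)^{-1/2},
\end{equation}
where the product has two factors, both assumed positive. We set $V_q=\nu_jV_j$ and $V_p=V_j/\nu_j$, and use $\nu_j\tanh(s_j/2)=a_j$ and $\cosh^2(s_j/2)=1+a_jb_j/2$. This gives $\Tr\rho_Ge^K=\prod_jD_j^{-1/2}$ with
\begin{equation}
D_j=(1-a_jV_j)\left(1+\tfrac12a_jb_j-\tfrac12b_jV_j\right),
\end{equation}
provided both brackets are positive. Consequently the error is at most $\varepsilon$ whenever
\begin{equation}\label{length}
\begin{split}
\ell&\le\sum_jh_\theta(V_j)-\log(Jv)-\frac1\theta\log\frac1\varepsilon+2,\\
h_\theta(V_j)&=\log w_j+\frac{1}{2\theta}\log D_j .
\end{split}
\end{equation}
This is a closed-form secure length for any block size.

For long blocks, choose $\mu_j=1$ and $\coth(\beta_j/2)=V_j$. Then $a_j=\theta(\beta_j/2-1/V_j)+O(\theta^3)$ and $b_j=\theta\beta_j+O(\theta^3)$, so that
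\[
\frac{1}{2\theta}\ln D_j=\frac{1-\beta_jV_j}{2}+O(\theta).
\]
We also have $w_j^2=2\pi V_j\cdot4\sinh^2(\beta_j/2)$, and the entropy of the thermal state is $\beta_jV_j/2-\ln[2\sinh(\beta_j/2)]$ nats. Therefore, uniformly on $[V_-,V_+]$,
\begin{equation}\label{h}
\begin{split}
h_\theta(V)&=h(V)+O(\theta),\\
h(V)&=\tfrac12\log(2\pi eV)-g\big(\tfrac{V-1}{2}\big).
\end{split}
\end{equation}
Szeg\H{o}'s theorem \cite{Szego} states that the average of a continuous function over the eigenvalues $V_j$ tends to its average over the values $V(\omega)$. Hence
\begin{equation}\label{limit}
\log\frac{\sigma_c}{\Delta}+\frac1N\sum_jh(V_j)\longrightarrow R .
\end{equation}
With this choice of parameters we can take $w^2=8\pi V_-/(V_-^2-1)$. Each saturated sample then costs at most $\Lambda=\max\{0,\log(w\sigma_c/\Delta)\}$ bits.

\smallskip
\noindent\textbf{Result 2.} \emph{Let all unsaturated bins have width at most $\Delta$, and let $\log J=o(N)$. Consider any sequence of states such that}

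\emph{(i) $\langle qq^T\rangle\le V_N$ and $\langle pp^T\rangle\le V_N$;}

\emph{(ii) the standard deviations of $q^TAq$ and $p^TAp$ are $o(N)$, uniformly over real symmetric $A$ with $\|A\|\le1$.}

\noindent\emph{Fix $\varepsilon>0$, $\xi\ge0$ and $0<r<R-\xi\Lambda$. For large $N$, the generator can accept every block with at most $\xi N$ saturated samples and output $\lfloor rN\rfloor$ bits with error at most $\varepsilon$.}
\smallskip

To prove this, take $v=(\Delta/\sigma_c)^N2^{\xi N\Lambda}$, so that all such blocks are accepted. For a fixed small $\theta$ we have $K=q^TA_1q+p^TA_2p$, where $A_1$ and $A_2$ are positive and have norms bounded independently of $N$. Condition (i) and Jensen's inequality give
\[
\Tr\rho K\le\Tr\rho_GK\le\ln\Tr\rho_Ge^K .
\]
By (ii) and the triangle inequality, $K$ has standard deviation $o(N)$. Put $\kappa=\ln\Tr\rho_Ge^K+\delta N$ with $\delta>0$. Chebyshev's inequality shows that the last term of Eq.~(\ref{tail}) tends to zero.

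The first term is at most $\varepsilon/2$ for the length in Eq.~(\ref{length}) reduced by $(1+\delta N\log e)/\theta$. By Eqs.~(\ref{h}) and (\ref{limit}), this length per sample is at least $R-\xi\Lambda-O(\theta)-(\delta/\theta)\log e-o(1)$. Choosing first $\theta$ and then $\delta$ small proves Result 2.

The state $\rho_G$ satisfies (i) and (ii). For this state we may take $\theta=N^{-1/2}$ in Eq.~(\ref{length}), and the loss relative to $\sum_jh(V_j)$ is $O(\sqrt N)$. We next show that $\rho_G$ already prevents any higher rate, so that no other state of this class helps Eve beyond the quantization and saturation terms.

\smallskip
\noindent\textbf{Result 3.} \emph{Let the ADC have uniform step $\Delta$ and any range. Let $d_t$ be any function of the earlier codes, and let Eve keep a purification of $\rho_G$. Any post-processing with an independent public seed that aborts with probability $\varepsilon_a$ and has secrecy error $\varepsilon$ obeys}
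\begin{equation}\label{converse}
(1-\varepsilon_a-2\varepsilon)\,\ell\le N\log\frac{\sigma_c}{\Delta}+\sum_jh(V_j)+N\eta+2,
\end{equation}
\emph{where}
\begin{equation}
\eta=\frac{\Delta^2\log e}{2\pi^2S_-}+g\!\left(\frac{(V_+-V_+^{-1})\Delta^2}{16S_-}\right).
\end{equation}
\emph{By Eq.~(\ref{limit}), the right-hand side of Eq.~(\ref{converse}) is $N(R+\eta)+o(N)$.}
\smallskip

For the proof we may give the ADC infinite range, because clipping can be done digitally. Each value of the record $X$ then confines $Y=Lq$ to a cube of side $\Delta$. The vector $Y$ is Gaussian with covariance $\Sigma=LV_NL^T\ge S_-\mathbb{I}$. Let $\mathcal{D}_x$ be the relative entropy of $Y$, given $X=x$, with respect to the uniform distribution on its cube. Then
\begin{equation}\label{HX}
H(X)=N\log\frac{\sigma_c}{\Delta}+\sum_j\tfrac12\log(2\pi eV_j)+\mathbb{E}\,\mathcal{D}_X .
\end{equation}
The logarithmic Sobolev inequality on a cube (Ref.~\cite{BGL}, Sec.~5.7, and tensorization) says that a density $\chi$ on a cube of side $\Delta$ has relative entropy at most $(\Delta^2/2\pi^2)\,\mathbb{E}_\chi|\nabla\ln\chi|^2$ nats. Averaging over the cubes gives
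\begin{equation}\label{LSI}
\mathbb{E}\,\mathcal{D}_X\le\frac{\Delta^2\log e}{2\pi^2}\Tr\Sigma^{-1}\le\frac{N\Delta^2\log e}{2\pi^2S_-}.
\end{equation}

We can take Eve's purification to be a product of two-mode squeezed vacua \cite{Weedbrook}, so that $H(E)=\sum_jg((V_j-1)/2)$. Given $Q_j$, her $j$th mode is pure, with variances $1/V_j$ and $V_j$ and position mean $(1-V_j^{-2})^{1/2}Q_j$. A fixed squeezer turns it into a coherent state with position mean $(V_j-V_j^{-1})^{1/2}Q_j$.

Given $X=x$, undo the displacement that corresponds to the center $q^x$ of the cell. Since $|q-q^x|^2\le N\Delta^2/4S_-$, the remaining state has mean photon number per mode at most $\bar n=(V_+-V_+^{-1})\Delta^2/16S_-$. Thermal states maximize entropy at given energy, so $H(E|X)\le Ng(\bar n)$. Combining this with Eqs.~(\ref{HX}) and (\ref{LSI}) in $H(X|E)=H(X)-H(E)+H(E|X)$ gives
\begin{equation}\label{HXE}
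H(X|E)\le N\log\frac{\sigma_c}{\Delta}+\sum_jh(V_j)+N\eta .
\end{equation}

Finally, set $Z$ to a fixed string on abort. The entropy of $Z$ conditioned on $E$, the seed and the abort flag is at most $H(X|E)$. For the ideal output it equals $(1-\varepsilon_a)\ell$. By the continuity bound of Ref.~\cite{Winter}, two states at trace distance $\varepsilon$ have conditional entropies of an $\ell$-bit register that differ by at most $2\varepsilon\ell+2$. This proves Result 3.

We now compare $R$ with the bound of Refs.~\cite{Gehring,Bruynsteen}. Let $\sigma_M^2$ be the variance of the total signal and $\sigma_{M,c}^2=\exp\int\ln S_M\,d\omega/2\pi$ its conditional variance. That bound uses $V_0=1+2n=\sigma_M^2/\sigma_c^2$ and a free parameter $\delta>0$. With $\gamma=n(n+1)/\delta$ and $u^2=\sigma_c^2(4\gamma+2V_0)$, the value $H_0$ it certifies per sample satisfies
\begin{equation}
H_0\le-\log\big[(\gamma+V_0+\delta)\erf(\Delta/2u)\big],
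\end{equation}
with equality when the end bins are not the limiting ones. We have $(\gamma+V_0)^2\ge V_0u^2/2\sigma_c^2$ and $u^2\ge2\sigma_c^2$. Using $\erf z\ge(2z/\sqrt\pi)(1-z^2/3)$, we find for $\Delta^2<24\sigma_c^2$ and every $\delta$
\begin{equation}\label{H0}
H_0\le\log\frac{\sigma_c}{\Delta}+\frac12\log\frac{2\pi}{V_0}-\log\left(1-\frac{\Delta^2}{24\sigma_c^2}\right).
\end{equation}

On the other hand, $g(n)\le\log[e(n+\frac12)]$. Indeed, a geometric variable of mean $n$ plus an independent uniform variable on $[0,1]$ has differential entropy $g(n)$ and mean $n+\frac12$, and the exponential distribution maximizes entropy at given mean. Hence $h(V)\ge\frac12\log(8\pi/eV)$, and integration over frequency gives
\begin{equation}\label{gain}
R-H_0\ge\frac12\log\frac4e+\frac12\log\frac{\sigma_M^2}{\sigma_{M,c}^2}+\log\left(1-\frac{\Delta^2}{24\sigma_c^2}\right).
\end{equation}
The first term is $0.278$ bits and the second is nonnegative. For the ratio $\sigma_M^2/\sigma_{M,c}^2=8.388$ measured at the ADC in Ref.~\cite{Bruynsteen}, the two add up to $1.81$ bits per sample. The saturation cost $\xi\Lambda$ must be deducted from this gain.

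Equation~(\ref{gain}) compares the two bounds for the spectra at the ADC input. Reference~\cite{Bruynsteen} raises its estimate by re-evaluating $H_0$ after digital equalization. Such a filter is a form of post-processing, so by Result 3 it cannot raise the secure rate above $R+\eta$ in this model. Direct hashing reaches $R$ without it.

For white noise the gain persists in short blocks. Take $\theta=1/2$, $\mu_j=3V\beta_j/4$ and $\beta_j\to0$ in Eq.~(\ref{length}). Then $a_j\to0$, $b_j\to2/(3V)$ and $h_{1/2}(V)\to\frac12\log(64\pi/27V)$. This exceeds the term $\frac12\log(2\pi/V)$ in Eq.~(\ref{H0}) by $0.12$ bits. The penalty $2\log(1/\varepsilon)-2$ is the same as in the usual leftover hash lemma, so the gain holds for unsaturated blocks of every length.

As an example we take the values $\sigma_M^2=1.86\times10^5$ and $\sigma_E^2=166.09$ reported in Ref.~\cite{Zheng}, in units with $\Delta=1$. As in that work we treat them as exact, and assume white Gaussian noise and uniform bins. Then $V=1.000894$ and $\log\sigma_c=8.75183$, which gives
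\begin{equation}
R=10.794,\qquad\eta<5\times10^{-7}.
\end{equation}
The bound (\ref{H0}) is below $10.08$. The feedback loop makes one three-valued decision per 1000 samples. We reveal all of these decisions to Eve and keep the original error $\varepsilon=2^{-48}$.

For the original block of $N=200$ samples, we reject saturated blocks and set $J=3$, $\theta=1/2$, $\tanh^2(\beta_j/4)=4/5$ and $\mu_j=9/\sqrt{20}$. Then $a_j=4/5$, $b_j=40/9$, $w_j^2=320\pi$ and $h_{1/2}=1.80645$. Equation~(\ref{length}) permits 2016 output bits, where Ref.~\cite{Zheng} extracts 1920.

For $N=10^6$, we tolerate 100 saturated samples and set $J=3^{1000}$, $\theta=0.01$, $\beta_j=8$ and $\mu_j=1$. Then $h_\theta=2.0380$. Saturation and the revealed decisions each cost 1585 bits, and the error term costs 4800 bits. Equation~(\ref{length}) permits more than $10.78$ bits per sample, which is within $0.014$ bits of the optimum.

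\section{CONCLUSIONS}

\noindent We have found the secure rate of a vacuum-fluctuation QRNG with correlated noise and bias feedback against quantum side information, up to explicit quantization and saturation terms. The result has two practical consequences. First, bias compensation needs no separate security analysis: any causal loop is covered, and revealing its decisions costs only their length in bits. Second, a generator that is kept out of saturation can deliver more than the existing min-entropy bounds certify, with unchanged optics and ordinary Toeplitz hashing, and no other post-processing does appreciably better.

The analysis is device dependent. It trusts the linear detector model, the calibrated spectra and the bound on the unmeasured quadrature. A natural next step is to certify the tail of $K$ in Eq.~(\ref{tail}) during operation, by switching the phase of the local oscillator.

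\end{document}
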